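\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\emphdef[1]{\textit{\textbf{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Untangling Graphs on Surfaces by Cutting Off a Handle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a drawing of size $n$ of a graph, lying in a graph of size $m$ that is cellularly embedded on an orientable surface of genus $g$ with $b$ boundary components. Colin de Verdière, Despré, and Dubois [SODA 2024] showed how to decide in $O(m+(g+b)^2n\log((g+b)n))$ time whether the drawing is homotopic to an embedding, and how to compute a homotopic weak embedding if it is. We give a simpler proof of their theorem, with the same or better bounds.

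We keep their outline and replace its technical core. On a closed surface, cutting off one handle yields a normal form for walks, and an innermost-strand argument shows that this form is compatible with embeddings. A doubling procedure then takes care of all homotopy tests, using only stacks and sorting. As in the original proof, the weak embedding test of Akitaya, Fulek, and T\'oth is used as a subroutine.
\end{abstract}

\section{Introduction}

A drawing of a graph $G$ on a compact, connected, orientable surface $S$ can be \emph{untangled} if it is homotopic to an embedding; both vertices and edges may move. This paper is about deciding this property quickly and by simple means. On the sphere and on the disk the question is whether $G$ is planar, which takes linear time~\cite{HT}, so we leave these two surfaces aside. We review earlier work first, and then state the theorem and explain what changes in its proof.

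\paragraph*{Related work on curves on surfaces.}
The case of a single closed curve goes back to Poincaré~\cite{Poincare}. Birman and Series~\cite{BS} gave a combinatorial test on surfaces with boundary, whose fundamental groups are free. Closed surfaces are harder, because a curve can cross a face and thus has many locally shortest forms. Lazarus and Rivaud~\cite{LR} and Erickson and Whittlesey~\cite{EW} select one of them in linear time, and Despré and Lazarus~\cite{DL} built on this to untangle a curve in near-linear time. Curves on a closed surface have also been simplified by adding a puncture and pushing them across it~\cite{FK,BW}, and studied through the splitting of the fundamental group along a simple curve~\cite{Chas}. We use both ideas.

\paragraph*{Related work on graphs on surfaces.}
Akitaya, Fulek, and T\'oth~\cite{AFT} recognize in near-linear time the \emph{weak embeddings}, which are the drawings that an arbitrarily small perturbation can make crossing-free. Colin de Verdière, Despré, and Dubois~\cite{CDD} reduced untangling to two calls to this algorithm. Their proof introduces \emph{reducing triangulations}, which were later applied to multicurves~\cite{Dub1} and to a discrete Tutte theorem~\cite{Tutte}. The latter gives a second untangling algorithm, polynomial but not near-linear. Dubois~\cite{Dub2} recently bounded the size of the obstructions to untangling, relying on arguments from~\cite{CDD}. We know of no proof of the near-linear bound other than that of~\cite{CDD}.

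\paragraph*{Our results.}
We reprove the main theorem of~\cite{CDD}, in the same RAM model. Throughout, $s:=g+b$, and logarithms are taken to be at least one.

\begin{theorem}\label{thm:main}
Let $H$ be a graph of size $m$, cellularly embedded on an orientable surface $S$ of genus $g$ with $b$ boundary components, and let $\delta:G\to H$ be a drawing of size $n$. Whether $\delta$ can be untangled can be decided in $O(m+s^2n\log(sn))$ time. If it can, then $O(smn^2)$ additional time suffices to compute a weak embedding $\delta':G\to H$, homotopic to $\delta$, in which every edge is a walk of length $O(smn)$.
\end{theorem}

The decision time is that of~\cite[Theorem~1.1]{CDD}. For the construction, that theorem has time $O(s^2(mn^2+n\log(sn)))$ and, when $b=0$, walks of length $O(g^2mn)$, so our bounds are slightly better. We do not revisit the application to the punctured plane in~\cite{CDD}, nor its sharper intermediate bound for drawings given in a reducing triangulation.

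The following ideas come from~\cite{CDD}: factoring the drawing through a loop graph, putting each vertex of the loop graph on a tightened ``major'' loop, calling the weak embedding test twice, and using straight lines on the torus. We use none of the results of that paper.

\paragraph*{Two tools: normal walks and doubling.}
Cutting a handle off a closed surface writes its fundamental group as an amalgam of two free groups~\cite{Serre}. The only ambiguity in the resulting words is how twists along the cut are shared between the two sides. We push all twists out of the handle, in the spirit of Dehn--Thurston coordinates~\cite{PH}, and call the resulting walks \emph{normal}. An embedded curve can be made normal by removing spurs and three other words. Each of these three runs along the boundary of a face, so an innermost occurrence can be pushed across that face without creating a crossing. This replaces the reducing triangulations of~\cite{CDD}, the conversion of the input to such a triangulation, and the case analysis of lifted geodesics in an auxiliary hyperbolic metric. Hyperbolic geometry remains only in the short Lemma~\ref{lem:rotation}.

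The second tool replaces the \emph{compressed homotopy trees} of~\cite{CDD}. We contract a spanning tree in logarithmically many rounds. In each round the edges become twice as long, while Euler's formula essentially halves the bound on the number of their homotopy classes. So we can afford to normalize one edge per class from scratch.

\paragraph*{Overview of the paper.}
Section~\ref{sec:prelim} fixes the terminology and quotes the results we need. Section~\ref{sec:normal} introduces normal walks, and Section~\ref{sec:loops} uses them to untangle loop graphs. Section~\ref{sec:factor} reduces general graphs to loop graphs. Section~\ref{sec:end} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs on surfaces}

Graphs may have loops and parallel edges. Isolated vertices of $G$ are irrelevant, and we assume that there are none. Embeddings are piecewise linear and avoid $\partial S$. An embedding is \emphdef{cellular} if each face is a disk, or a disk with one hole bounded by a component of $\partial S$. Its \emphdef{rotation system} gives the cyclic order of the edge ends around each vertex. A \emphdef{drawing} $G\to H$ sends vertices to vertices and edges to walks. Its \emphdef{size} is the number of edges of $G$ plus the total length of these walks.

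We write walks as words in directed edges, with a bar for reversal. A \emphdef{spur} is a word $e\bar e$, and a walk without spur is \emphdef{reduced}. Homotopies of walks fix their endpoints, unless they are called free. A \emphdef{rose} is a graph with one vertex, and a \emphdef{loop graph} is a disjoint union of roses. A drawing of a loop graph is \emphdef{sparse} if the directed loops of each rose are non-contractible and pairwise non-homotopic.

We use the following classical facts; see also~\cite[Chapter~1]{FM}.

\begin{lemma}[Epstein~\cite{Epstein}]\label{lem:epstein}
Let $\alpha$ be a simple closed curve on $S$. If $\alpha$ is contractible, it bounds a disk. Otherwise:
\begin{enumerate}
\item[(a)] $\alpha$ is \emphdef{primitive}, that is, not homotopic to a proper power of a closed curve;
\item[(b)] any disjoint simple closed curves freely homotopic to $\alpha$ or $\bar\alpha$ can be moved to parallel copies of $\alpha$ by an ambient isotopy.
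\end{enumerate}
\end{lemma}

\subsection{Weak embeddings}\label{sec:weak}

A \emphdef{thickening} of an embedded graph $K$ is a regular neighborhood of $K$, with one \emphdef{arc} $e^*$ across each edge $e$. The arcs cut the thickening into disks, called \emphdef{cells}, one for each vertex. A drawing in the thickening, in general position with the arcs, has a \emphdef{trace}: the homotopic drawing in $K$ that records the cell of each vertex and the arcs crossed by each edge. A drawing in $K$ is a \emphdef{weak embedding} if it is the trace of an embedding. This is equivalent to being a limit of embeddings, and depends on the embedding of $K$ only through its rotation system~\cite[Section~1]{AFT}.

\begin{theorem}[Akitaya, Fulek, and T\'oth~\cite{AFT}]\label{thm:aft}
Given a graph $K$ with a rotation system and a drawing in $K$, of total size $N$, one can in $O(N\log N)$ time compute an embedding having this drawing as its trace, or report that none exists.
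\end{theorem}

(The theorem is stated in~\cite{AFT} for simplicial maps, to which one reduces by subdividing edges.)

Weak embeddings compose. Suppose that $L$ is embedded in a thickening of $K$ with trace $\lambda$, and that $\gamma:G\to L$ is a weak embedding for the resulting rotation system of $L$. Then $\lambda\circ\gamma$ is a weak embedding: draw $G$ in a very thin thickening of $L$, running parallel to the edges of $L$.

\section{Spines and normal walks}\label{sec:normal}

In this section we define normal walks, prove that they are unique, and compute them in linear time.

\subsection{Definitions and statements}

A \emphdef{spine} of $S$ is a cellularly embedded graph $K$ of the following form. We construct spines in Section~\ref{sec:spine}.
\begin{itemize}
\item If $S$ has boundary, $K$ is a rose, and each of its faces has a hole. So $S$ is a thickening of $K$.
\item If $S$ is the torus, $K$ is a rose with two loops $x,y$ and one face.
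\item If $S$ is closed and $g\ge2$, then $K$ consists of a rose $K_1$ with two loops $x,y$, a rose $K_2$ with $2g-2$ loops, and an edge $t$ from $K_2$ to $K_1$. It has one face, whose boundary reads
\[
t\,c\,\bar t\,\bar d,\qquad\text{where } c=xy\bar x\bar y .
\]
Here $d$ is the boundary walk of $K_2$, which uses each directed loop of $K_2$ once.
\end{itemize}
When $S$ is closed, we take as thickening the complement of a point $p$ of the face. The cells are then polygons with all their corners at $p$.

In the third case, $x$, $y$, and $t$ have \emphdef{weight} $g-1$. All other edges, in all three cases, have weight one. Thus $c$ and $d$ have the same weight. We write $|W|$ for the length of a walk $W$, and $\|W\|$ for its weight.

For the rest of this section, $S$ is not the torus. If $S$ has boundary, a walk is \emphdef{normal} if it is reduced. If $S$ is closed, a walk is \emphdef{normal} if it is reduced and contains none of the words
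\[
\bar t\,d^{\,j}\,t\quad(j\in\Z),\qquad txy\bar x,\qquad tyx,
\]
nor their reversals. A non-empty closed walk is \emphdef{cyclically normal} if all its powers are normal and, when $S$ is closed, it is not a cyclic permutation of a power of $c$ or $\bar c$. The bi-infinite lifts of such walks to the universal cover are the \emphdef{normal lines}.

\begin{proposition}\label{prop:unique}
(a) Homotopic normal walks are equal. (b) A non-trivial deck transformation translates at most one normal line along itself.
\end{proposition}

\begin{proposition}\label{prop:compute}
Given a walk $W$ in $K$, one can compute in $O(\|W\|+1)$ time:
\begin{enumerate}
\item[(a)] a normal walk homotopic to $W$;
\item[(b)] if $W$ is closed and non-contractible, a walk $P$ and a cyclically normal walk $C$ such that $W$ is homotopic to $PC\bar P$.
\end{enumerate}
All these walks have weight $O(\|W\|)$.
\end{proposition}

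When $S$ has boundary, these are the basic facts on reduction and cyclic reduction in a free group. So we assume below that $S$ is closed. The letters $t$ and $\bar t$ split a walk into possibly empty \emphdef{syllables}, lying alternately in $K_1$ and $K_2$. A \emphdef{pinch} is a word $tc^j\bar t$ or $\bar td^jt$ with $j\in\Z$. Normal walks have no pinch, since $c$ begins with $xy\bar x$ and $\bar c$ begins with $yx$.

\subsection{Twists in a rose}

Let $r\in\{c,d\}$ be the boundary walk of one of the two roses. The universal cover of this rose is a tree whose vertices are the reduced words. Let $\ell$ be the line that reads $\cdots rrr\cdots$, with one copy of $r$ starting at the empty word. Its translates $w\ell$ are the \emphdef{boundary lines}, and $w\ell=\ell$ if and only if $w\in\langle r\rangle$.

Each directed edge of the tree lies on exactly one boundary line. Two consecutive edges of a boundary line form a corner at a vertex of degree at least four, and this corner determines the line. Hence \emph{two distinct boundary lines share at most one edge, which they traverse in opposite directions}.

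Number the vertices of $\ell$ consecutively by $\Z$, with the empty word at $0$. The \emphdef{position} $\pi(w)$ of a reduced word $w$ is the number of the vertex of $\ell$ closest to $w$. Since all the words $wr^j$ lie on $w\ell$, we have:
\begin{equation}\label{eq:gate}
\parbox{0.86\textwidth}{If $w\notin\langle r\rangle$, then $\pi(wr^j)$ does not depend on $j$, unless $\ell$ and $w\ell$ share an edge, in which case it is always one of the two ends of this edge.}
\end{equation}

A reduced word $w$ in $K_1$ is \emphdef{centered} if $-1\le\pi(w)\le2$. Equivalently, it begins with neither $xy\bar x$ nor $yx$.

\begin{lemma}\label{lem:center}
Let $w$ be a reduced word in $K_1$. There is a unique $i$ such that $c^{-i}w$ is centered. If $w\notin\langle c\rangle$, there is a unique pair $(i,j)$ such that $c^{-i}wc^{-j}$ and its reversal are both centered. These integers have absolute value $O(|w|+1)$ and can be computed in $O(|w|+1)$ time.
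\end{lemma}

\begin{proof}
Put $\omega(w)=\lfloor(\pi(w)+1)/4\rfloor$. Then $w$ is centered if and only if $\omega(w)=0$, and $\omega(c^{-i}w)=\omega(w)-i$. This gives the first claim. The second claim concerns the system
\[
i=\omega(wc^{-j}),\qquad -j=\omega(\bar wc^{\,i}).
\]
Along $\ell$, the value of $\omega$ changes only on the edges that $\ell$ traverses as $\bar x$. By~\eqref{eq:gate}, the first right-hand side is therefore constant unless $\ell$ and $w\ell$ share an edge that $\ell$ traverses as $\bar x$. Symmetrically, the second is constant unless they share an edge that $w\ell$ traverses as $\bar x$. The two lines traverse a common edge in opposite directions, so at least one right-hand side is constant. Hence the system has exactly one solution. To find it, start from $j=0$ and evaluate the first equation, the second, and the first again.
\end{proof}

\subsection{Uniqueness of normal walks}

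The complement of $K_1\cup K_2$ is an annulus crossed by $t$. By van Kampen's theorem, $\pi_1(S)$ is the amalgam of the free groups $\pi_1(K_1)$ and $\pi_1(K_2)$ along $c=d$. In the universal cover of $S$, the roses thus lift to trees and the annulus lifts to \emphdef{strips}. Each strip lies between two boundary lines, and each boundary line borders exactly one strip. The trees and the strips are the nodes and the edges of a tree $B$, the Bass--Serre tree~\cite{Serre}. A lifted walk with reduced syllables backtracks in $B$ exactly at its pinches.

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
(a) Lift the two walks so that they have the same endpoints. Neither backtracks in $B$, so they cross the same strips in the same order. Corresponding $K_1$-syllables are then of the form $w$ and $c^{-i}wc^{-j}$, where $i=0$ for a syllable that starts the walk and $j=0$ for one that ends it. A syllable that follows $t$ is centered, and so is the reversal of a syllable that precedes $\bar t$. By Lemma~\ref{lem:center}, $i=j=0$. So the two walks cross each strip along the same lift of $t$. Between these crossings they are reduced walks in a tree, and thus coincide.

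(b) Let $h$ translate a normal line. If this line crosses a strip, it projects to a line of $B$ translated by $h$, which is the unique axis of $h$ in $B$. Then $h$ fixes no node of $B$. So any other normal line translated by $h$ crosses the same strips, and the argument of~(a) shows that it is the same line.

Otherwise, $h$ fixes a non-empty subtree of $B$. Each normal line translated by $h$ is then the axis of $h$ in one of the fixed trees. If $h$ preserves a strip, then its axis in each of the two adjacent trees is the boundary line of that strip. Hence no fixed node has two fixed incident edges, and the fixed subtree is a single node or a single edge. In the first case there is only one candidate line. In the second case there are two, but the one that reads powers of $c$ is not normal.
\end{proof}

\subsection{Normalizing a walk}

\begin{proof}[Proof of Proposition~\ref{prop:compute}]
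(a) \emph{Step 1: removing spurs and pinches.} We read $W$ from left to right and keep on a stack a homotopic copy of the part read, free of spurs and pinches. With each letter we store the position of the prefix of its syllable that ends there. This tells us in constant time whether the last syllable is a power of $c$ or $d$.

A letter of a rose is pushed, or cancels the top letter. A letter $t$ or $\bar t$ is pushed unless it completes a pinch. If $\bar t$ completes $tc^j\bar t$, we pop $tc^j$ and multiply the preceding syllable by $d^j$, letter by letter. The pinch $\bar td^jt$ is replaced by $c^j$ in the same way. Since $\|c\|=\|d\|$, the weight of the stack never exceeds the weight read.

To bound the time, let $\Phi$ be the sum, over all syllables $w$ on the stack except the first, of the weight of the prefix of $w$ of length $|\pi(w)|$. Reading a letter of a rose raises $\Phi$ by at most the weight of that letter. Removing a pinch takes $O(1+|j|\,\|c\|)$ time and deletes a term $|j|\,\|c\|$ from $\Phi$. The preceding syllable, unless it is the first, is not a power of its boundary walk, because the stack had no pinch. By~\eqref{eq:gate}, its term grows by at most $g-1$, which is the weight of the letter just read. So the total time is $O(\|W\|+1)$.

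\emph{Step 2: pushing the twists out of the handle.} Use Lemma~\ref{lem:center} to write each $K_1$-syllable as $w=c^iw'c^j$, where $w'$ is centered if the syllable follows $t$ (otherwise $i=0$), and $\bar w'$ is centered if it precedes $\bar t$ (otherwise $j=0$). Replace $tc^i$ by $d^it$ and $c^j\bar t$ by $\bar td^j$, and reduce the $K_2$-syllables. This creates no pinch, since multiplying by powers of $d$ does not affect membership in $\langle d\rangle$. So the result is normal. The added weight for $w$ is $O(\|w\|+g)$, which we charge to $w$ and an adjacent letter $t$ or $\bar t$.

(b) Apply Step~1. The walk now lifts to a shortest path in $B$ from a node $o$ to $ho$, where $h$ is the deck transformation of $W$. This path has even length. Its midpoint is fixed by $h$ or lies on the axis of $h$, as for any automorphism of a tree~\cite[Section~I.6.4]{Serre}. Permute the walk cyclically so that it starts in its middle syllable, and apply Step~1 again.

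If the midpoint was fixed, the walk now lies in one rose, and we reduce it cyclically. If we obtain a cyclic permutation of $c^j$, we replace it by $d^j$. If the midpoint was on the axis, the powers of the walk do not backtrack in $B$. We permute it so that it starts with $t$, reduce its last syllable, and apply Step~2, moving to the end the power of $d$ that appears at the front. In both cases we get a cyclically normal walk $C$. We have made a constant number of conjugations, each by a walk of weight $O(\|W\|)$, and their product is $P$.
\end{proof}

\section{Untangling a loop graph}\label{sec:loops}

In this section, we prove:

\begin{proposition}\label{prop:loops}
From a sparse drawing $\lambda$ of a loop graph $L$ in a spine $K$, one can compute a homotopic drawing $\lambda':L\to K$ that is a weak embedding whenever $\lambda$ can be untangled. If the loops of a rose of $L$ have weight at most $M$ under $\lambda$, then each of them is processed in $O(M)$ time and has weight $O(M)$ under $\lambda'$.
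\end{proposition}

Roses without loops can be placed anywhere, so we ignore them. In each other rose we call one arbitrary loop \emphdef{major} and the others \emphdef{minor}. Until Section~\ref{sec:torus}, $S$ is not the torus.

\subsection{Making an embedding normal}

\begin{lemma}\label{lem:tighten}
Consider a sparse embedding of $L$ on $S$.
\begin{enumerate}
\item[(a)] An ambient isotopy makes the traces of the major loops cyclically normal.
\item[(b)] Once they are, an isotopy that fixes the major loops pointwise makes the traces of the minor loops normal.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts together. In~(a) we erase the minor loops and forget the vertices, since an ambient isotopy carries them along. Call \emph{active} the major loops in~(a), and the minor loops in~(b). Major loops are always viewed as closed curves, and their traces as cyclic words.

The \emph{bad words} are the left-hand sides of the following rules, and their reversals. Only the first rule is present when $S$ has boundary.
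\[
e\bar e\to\text{(empty word)},\qquad \bar tdt\to c,\qquad txy\bar x\to dty,\qquad tyx\to\bar dtxy .
\]
In each of the last three rules, the two sides are complementary parts of the boundary of the face. To a trace, associate four numbers: its number of letters $t,\bar t$; its number of letters $x,\bar x,y,\bar y$; its number of occurrences of $ty$ and $\bar y\bar t$; and its length. The last three rules decrease the first, second, and third number, respectively, and leave the earlier ones unchanged. Removing a spur decreases the first number, the second, or, for a spur in $K_2$, only the fourth. So every rule decreases this vector lexicographically, and every sequence of applications is finite. (With boundary, the length alone suffices.)

We claim that, as long as an active loop contains a bad word, an isotopy applies a rule to some active loop and leaves the other loops in place. Call \emph{chord} a piece of a loop that runs through a cell from arc to arc. Every vertex lies on a chord of its major loop.

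\emph{Spurs.} A spur is a chord with both ends on the same side of a cell, and it cuts off a half-disk. Every chord in this half-disk is also a spur. In~(b) the half-disk thus contains no vertex, because major loops have no spur. So an innermost spur cuts off an empty half-disk, and we push it across its arc.

\emph{Other bad words.} Suppose that there is no spur, and that a piece $\sigma$ of an active loop reads a bad word $u=e_1\cdots e_k$. (The first letter of $u$ occurs only once in $u$, so $\sigma$ does not wrap around a closed curve.) Since $u$ follows the boundary of the face, the $k-1$ chords of $\sigma$ cut off triangles at consecutive corners around $p$. Choose $\sigma$ so that the side of its first triangle on $e_1^*$ is inclusionwise minimal.

As there is no spur, a chord inside one of these triangles joins the two sides incident to $p$, and its loop continues into the neighboring triangles. If a triangle contained a vertex, then following its major loop in both directions would show that this loop reads $u$, which is excluded in~(b). So any piece of $L$ inside a triangle extends to a piece that reads $u$ and is closer to $p$, contrary to the choice of $\sigma$. The triangles are therefore empty, and form a fan at $p$. We sweep $\sigma$ over this fan and just across $p$. It then reads the complementary part of the boundary of the face. This proves the claim.

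So we can remove all bad words, which finishes the proof when $S$ has boundary. When $S$ is closed, two points remain. First, suppose that a piece of a loop reads $\bar td^jt$ with $|j|\ge2$. Joining its two crossings with $t^*$ along $t^*$ gives a simple closed curve homotopic to $d^j$, contradicting Lemma~\ref{lem:epstein}(a).

Second, no major loop may read a power of $c$. To ensure this, we begin~(a) by using Lemma~\ref{lem:epstein}(b) to turn the major loops freely homotopic to $d$ or $\bar d$ into parallel copies of the boundary of a thin neighborhood of $K_2$. They then read $d$ or $\bar d$, contain no bad word, and are never moved again. A major loop reading $c^j$ would have $|j|=1$ by Lemma~\ref{lem:epstein}(a), so it would be one of these loops, which is absurd.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:loops} outside the torus}

In each rose, use Proposition~\ref{prop:compute}(b) to write the image of the major loop as $PC\bar P$ up to homotopy. Define $\lambda'$ by moving the vertex along $P$, drawing the major loop as $C$, and drawing each minor loop $e$ as the normal walk homotopic to $\bar P\lambda(e)P$. The bounds follow from Proposition~\ref{prop:compute}.

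Suppose that $\lambda'$ is homotopic to an embedding $f$. By Lemma~\ref{lem:tighten}(a), we may assume that the major loops of $f$ have cyclically normal traces. Consider a rose, with vertex $v$. Lift the homotopy from $\lambda'$ to $f$ to the universal cover, so that $v$ moves from a vertex $z$ to a point $z'$. For each loop $e$ of the rose there is a deck transformation $h_e$ such that $\lambda'(e)$ lifts to a walk from $z$ to $h_ez$, and $f(e)$ lifts to a path from $z'$ to $h_ez'$.

Let $e$ be the major loop. The lift of $C$ through $z$ and the trace of the lift of $f(e)$ through $z'$ are normal lines translated by $h_e$. They coincide by Proposition~\ref{prop:unique}(b). So the lift of $f(e)$ visits the cell of $z$. We slide $f(v)$ along $f(e)$, by an isotopy supported in a thin annulus around $f(e)$, until $z'$ lies in that cell.

After doing this for every rose, the trace of each loop of $f$ is homotopic, with fixed endpoints, to its image under $\lambda'$. Lemma~\ref{lem:tighten}(b) makes all these traces normal without moving the vertices. By Proposition~\ref{prop:unique}(a), the trace of $f$ is now $\lambda'$.\qed

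\subsection{Proof of Proposition~\ref{prop:loops} on the torus}\label{sec:torus}

Identify $S$ with $\R^2/\Z^2$ so that the arcs $x^*$ and $y^*$ lift to the lines of the integer grid. Let $o=(\frac12,\frac12+\varepsilon)$, with $\varepsilon>0$ infinitesimal. Draw each loop homotopic to $x^iy^j$ as the segment from $o$ to $o+(i,j)$, and let $\lambda'$ be the trace of this drawing. The trace of a segment has length $|i|+|j|$. It is computed in linear time by merging the two arithmetic progressions of times at which the segment meets the grid.

Suppose that $\lambda$ can be untangled. Each vector $(i,j)$ is then primitive, by Lemma~\ref{lem:epstein}(a). The determinant of two vectors is the algebraic intersection number of the two loops. It is $0$ for loops in different roses. For loops in the same rose it is $\pm1$, because they meet only once in the embedding, and sparsity excludes $0$.

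If there is only one rose, the segments thus project to simple closed curves that meet only at $o$, and they form an embedding. If there are several, all vectors agree up to sign and each rose has one loop. Slightly translated copies of one segment then form an embedding with trace $\lambda'$.\qed

\section{Graph factorization}\label{sec:factor}

Let $\delta:G\to K$ be a drawing in a spine. Choose a rooted spanning tree in each component of $G$. Each directed edge $e$, completed by tree paths, gives a closed walk $W(e)$ at the root. Let $L$ be the loop graph with one rose per component, and one loop for each pair of mutually inverse non-trivial homotopy classes among the walks $\delta(W(e))$ of that component. Let $\lambda:L\to K$ draw each loop as one of these walks. Let $\gamma:G\to L$ send $e$ to the corresponding directed loop, or to the vertex if $\delta(W(e))$ is contractible.

Then $\lambda$ is sparse, and $\lambda\circ\gamma$ is homotopic to $\delta$. Following~\cite{CDD}, we call $(L,\lambda,\gamma)$ a \emphdef{factorization} of $\delta$.

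\subsection{Computing a factorization by doubling}

\begin{proposition}\label{prop:factor}
Suppose that $G$ has $n$ edges, each drawn by $\delta$ as a walk of weight $O(s)$. In $O(sn\log n+s^2n)$ time, one can either correctly report that $\delta$ cannot be untangled, or compute a factorization in which each component of $G$ with $N$ edges gives $O(s)$ loops, each of weight $O(sN)$.
\end{proposition}

The proof names classes at doubling scales, as Karp, Miller, and Rosenberg~\cite{KMR} do for strings, and selects sparse levels of a tree as in Baker's technique~\cite{Baker}.

\begin{proof}
We treat each component separately, so let $G$ be connected, with $N$ edges. Let $A_0$ be its vertex set. Given $A_i$, the set of vertices whose depth in the tree has a certain residue modulo $2^i$, split it according to the residue modulo $2^{i+1}$ and let $A_{i+1}$ be the smaller part. Stop at the first $k$ with $A_k=\emptyset$, so that $2^k=O(N)$. Let $R_i$ consist of $A_i$ and the root. Then $|R_i|\le1+(N+1)/2^i$, and every vertex has an ancestor in $R_i$, possibly itself, at distance less than $2^i$.

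For a directed edge $e$, let $W_i(e)$ be the walk obtained by extending $e$ at both ends along the tree to the nearest ancestors in $R_i$. It has length less than $2^{i+1}$, and $W_k(e)=W(e)$. Say that $e$ is \emph{$i$-trivial} if $W_i(e)$ is closed and has a contractible image. Two other directed edges $e,e'$ are in the same \emph{$i$-class} if $W_i(e)$ and $W_i(e')$ have the same endpoints in $G$ and homotopic images.

If $\delta$ can be untangled, there are at most $6(|R_i|-\chi(S))$ $i$-classes. Indeed, in an embedding homotopic to $\delta$, contract the edge from each vertex outside $R_i$ to its parent. Delete the remaining $i$-trivial edges, and keep one edge for each pair of opposite $i$-classes. Let $q$ be the number of edges left. Every disk face now has at least three sides, and the other faces have non-positive Euler characteristic. So $\chi(S)\le|R_i|-q+2q/3$, which gives the bound on the number $2q$ of classes.

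We compute the $i$-classes for $i=0,\dots,k$, and reject as soon as this bound fails. Since $R_i\subseteq R_{i-1}$, the walk $W_i(e)$ extends $W_{i-1}(e)$ by paths that depend only on the endpoints of the latter. So trivial edges stay trivial, and edges in the same class stay together. In round $i\ge1$ it thus suffices to consider one edge $e$ from each $(i-1)$-class; in round $0$ we consider all edges. We compute the normal walk homotopic to $\delta(W_i(e))$, or on the torus the homotopic word of the form $x^ay^{a'}$. We then sort these words lexicographically, each prefixed by the two endpoints of $W_i(e)$, in linear time~\cite[Section~3.2]{AHU}. By Proposition~\ref{prop:unique}(a), this identifies the $i$-trivial edges and the $i$-classes.

Round $i$ handles $O(N/2^i+s)$ walks of weight $O(s2^i)$. It takes $O(sN+s^22^i)$ time, including the update of the class of every edge. The sum over all rounds is $O(sN\log N+s^2N)$. The last round gives the factorization, with $O(s)$ loops because $|R_k|=1$.
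\end{proof}

\subsection{Two auxiliary lemmas}

Both lemmas have counterparts in~\cite[Section~5.2]{CDD}. We give direct proofs.

\begin{lemma}\label{lem:bundle}
Let $(L,\lambda,\gamma)$ be a factorization of a drawing that can be untangled. Then $\lambda$ is homotopic to an embedding for whose rotation system $\gamma$ is a weak embedding.
\end{lemma}

\begin{proof}
Take an embedding of $G$ homotopic to the drawing, and contract the spanning trees in it. This gives disjoint embedded roses. We consider one of them, $Q$, and disregard the others.

If $Q$ has a contractible loop, this loop bounds a disk, and an innermost loop in that disk bounds a face of $Q$. Suppose instead that $Q$ has no contractible loop, but has two homotopic directed loops $e\ne e'$. They lift to two edges with the same endpoints $z,z'$, bounding a disk in the universal cover. No lifted vertex lies inside this disk. Otherwise, one of the two rays of lifts of $e$ issuing from that vertex would avoid $z$ and $z'$, and so would stay in the disk forever. Hence all edges in the disk join $z$ to $z'$, and $Q$ has a face that is a disk bounded by two homotopic loops.

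We can therefore delete loops one by one, each bounding a one-sided or two-sided disk face, until $Q$ is sparse. Doing so in every rose leaves an embedding of $L$ homotopic to $\lambda$. Now put the loops back in reverse order, in the same corners. Draw each contractible loop inside the cell of the vertex, and each other loop alongside the one with which it bounded a face. This embeds $Q$, with its original rotation system, in a thickening of its rose of $L$. Expanding the spanning trees inside the cells gives an embedding of $G$ with trace $\gamma$.
\end{proof}

\begin{lemma}\label{lem:rotation}
Homotopic sparse embeddings of a loop graph have the same rotation system.
\end{lemma}

\begin{proof}
If $S$ is the torus, give it a flat metric. Otherwise give its interior a complete hyperbolic metric without cusps. In both cases the universal cover has a circle at infinity, and each non-trivial deck transformation has an attracting point on it; in the flat case, this is the direction of the translation. Two deck transformations with the same attracting point are positive powers of a common one. (In the hyperbolic case, discreteness forces them to share their axis~\cite[Theorem~5.1.2]{Beardon}, whose stabilizer is cyclic.)

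Fix a lift $z$ of a vertex in one of the embeddings. Each directed loop $e$ at this vertex defines a deck transformation $h_e$. The successive lifts of $e$ form a simple ray through $z,h_ez,h_e^2z,\dots$, which converges to the attracting point of $h_e$. The $h_e$ are distinct by sparsity and primitive by Lemma~\ref{lem:epstein}(a), so their attracting points are distinct. Two of the rays meet only at $z$, since another common vertex would give $h_e^i=h_{e'}^j$ with $i,j>0$. So the cyclic order of the edge ends at $z$ is the cyclic order of the attracting points. A lifted homotopy does not change the $h_e$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:end}

\subsection{Computing a spine}\label{sec:spine}

The following is the tree-cotree construction~\cite{Eppstein}, with one extra step to isolate a handle.

\begin{lemma}\label{lem:spine}
In $O(m)$ time one can compute a spine $K$, embedded in a thickening of $H$ with trace $\psi$, and a drawing $\varphi:H\to K$ homotopic to the inclusion of $H$ in $S$, both given implicitly. The image of an edge under $\varphi$ has weight $O(s)$ and can be listed in $O(s)$ time. The image of an edge under $\psi$ has length $O(m)$ and can be listed in $O(m)$ time.
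\end{lemma}

\begin{proof}
Contract a spanning tree of $H$. The resulting rose embeds in a thickening of $H$, each loop following the tree, then its own edge, then the tree again.

Suppose that $S$ is closed and $g\ge2$. Some two loops have ends that alternate around the vertex, for otherwise $S$ would be the sphere. We find them by scanning the rotation with a stack. The boundary $\alpha$ of a thin neighborhood of these two loops reads $c=xy\bar x\bar y$ from some corner, for suitable names and directions. Put a new vertex on $\alpha$ at the beginning of that corner, and join it to the old vertex by a short edge $t$. Cut off both ends of every other loop $e$ where they reach $\alpha$, and extend them backward along $\alpha$, in parallel, to the new vertex. This turns $e$ into a loop $e'$ with
\[
e\simeq\bar c_1\,\bar t\,e'\,t\,c_2,
\]
where $c_1$ and $c_2$ are proper prefixes of $c$. The change consists of edge slides and one vertex split, so the graph remains cellular. Each new edge has a trace of length at most seven in the old rose. One face has $tc\bar t$ on its boundary, and we call it the \emph{root face}. In the other cases we skip this step. The root faces are then the faces with a hole, or one arbitrary face on the torus.

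Now take a spanning forest of the dual graph with one tree for each root face, and delete the edges dual to it. In the closed case with $g\ge2$, the edges $x,y,t$ survive, as they have the root face on both sides. The remaining graph $K$ is a spine, and has $O(s)$ edges by Euler's formula. The bound on $\psi$ follows from the construction.

Each deleted edge splits a face of $K$ in two, and the part not containing the root face is a disk. So the edge is homotopic to the subwalk of the boundary of the face of $K$ that runs along this disk. In the closed case with $g\ge2$, this is a subwalk of $d$ or $\bar d$. One tour of the faces of $K$ records the start and the length of all these subwalks. We let $\varphi$ collapse the spanning tree and apply the above substitutions. The image of an edge has $O(s)$ letters of weight one and at most eight other letters, so it has weight $O(s)$.
\end{proof}

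\subsection{End of the proof}

The algorithm is as follows.
\begin{enumerate}
\item Compute $K$, $\varphi$, and $\psi$ by Lemma~\ref{lem:spine}. Subdivide $G$ so that $\delta$ sends each edge to a walk of length at most one.
\item Apply Proposition~\ref{prop:factor} to $\varphi\circ\delta$. Either reject, or obtain a factorization $(L,\lambda,\gamma)$.
\item Compute $\lambda'$ by Proposition~\ref{prop:loops}. Use Theorem~\ref{thm:aft} to find an embedding $f$ of $L$ with trace $\lambda'$, and reject if there is none.
\item Give $L$ the rotation system of $f$. Accept if and only if $\gamma$ is a weak embedding, which we test by Theorem~\ref{thm:aft}.
\end{enumerate}

Suppose that $\delta$ can be untangled. Then Step~2 does not reject. Lemma~\ref{lem:bundle} gives an embedding $f_0$, homotopic to $\lambda$, for whose rotation system $\gamma$ is a weak embedding. By Proposition~\ref{prop:loops}, Step~3 finds an embedding $f$. It is homotopic to $f_0$, so it has the same rotation system by Lemma~\ref{lem:rotation}, and Step~4 accepts.

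Conversely, suppose that the algorithm accepts. Since weak embeddings compose (Section~\ref{sec:weak}), the drawing $\delta':=\psi\circ\lambda'\circ\gamma$ is a weak embedding in $H$. It is homotopic to $\delta$, so $\delta$ can be untangled.

Step~1 takes $O(m+n)$ time, and Step~2 takes $O(sn\log n+s^2n)$ time. Under $\lambda'$, a component with $N$ edges contributes $O(s)$ loops of length $O(sN)$. So $\lambda'$ has size $O(s^2n)$, and Step~3 takes $O(s^2n\log(sn))$ time. Step~4 takes $O(n\log n)$ time, because $\gamma$ and $L$ have size $O(n)$. The total is $O(m+s^2n\log(sn))$.

Finally, among the pieces of an edge of $G$ subdivided in Step~1, at most one lies outside the spanning forest. So $\gamma$ sends each original edge to a walk of length at most one, and $\delta'$ sends it to a walk of length $O(sn\cdot m)$. Writing down these at most $n$ walks takes $O(smn^2)$ time. This proves Theorem~\ref{thm:main}.\qed

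\end{document}
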